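# Pseudodifferential operators on arbitrary Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nistor, Weinstein and Xu constructed an algebra of pseudodifferential operators on a Lie groupoid. We extend it to every Lie algebroid $A$, integrable or not, and prove that its smoothing ideal is universal for Hilbert space representations of a local groupoid of $A$. We then compute the symbol space of its C\*-completions. It is the closure $\Sigma\subset A^*$ of the set of covectors that map the monodromy group onto a discrete subgroup of $\mathbb R$. The principal symbol exact sequence and the Landsman–Ramazan quantization theorem therefore extend to $A$ exactly when $\Sigma=A^*$. This holds for all algebroids of rank at most three, and for some with no integrable leaf. It can fail in rank four.

## 1. Introduction

### 1.1. Previous results

Let $A\to M$ be a Lie algebroid. If $A$ integrates to a Lie groupoid $G$, then Nistor–Weinstein–Xu [NWX] and Monthubert–Pierrot [MP] construct a filtered algebra $\Psi^\infty(G)$ with smoothing ideal $C_c^\infty(G)$ and symbols on $A^*$. There is an exact sequence [MP, LMN]
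$$0\to C^*(G)\to\overline{\Psi^0}(G)\to C_0(S^*A)\to0.\tag{1}$$
Landsman and Ramazan [LR] strengthened the formal quantization of [NWX] to a strict quantization of $A^*$ by $C^*(G)$. There are also calculi for singular foliations [AS, AMY], but applied to an algebroid they see only the image of the anchor.

For non-integrable $A$, the following was known.

- [NWX] define operators on a local groupoid that are invariant modulo smoothing operators. They note that the resulting smoothing ideal is too big to reflect the groupoid.
- Certain transitive algebroids are quotients of integrable ones [AA].
- Androulidakis [An] attaches C\*-algebras to any algebroid using bisubmersions, and leaves the pseudodifferential calculus for future work.
- Tribouillard and Zambon [TZ] construct convolution \*-algebras from local groupoids, also for singular subalgebroids.

Landsman and Ramazan name the C\*-algebra of a local Lie groupoid as the missing ingredient for extending their theorem to all algebroids. Debord and Skandalis [DS2, §5.6] ask for a version of the source-simply connected groupoid C\*-algebra that makes sense without integrability. To my knowledge, neither (1) nor the classical limit has been determined for general $A$.

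### 1.2. New results

Let $N_x\subset A_x$ be the monodromy group of Crainic and Fernandes [CF]. Let $\mathfrak n_x$ be the largest linear subspace contained in $\overline{N_x}$. Put
$$\Sigma=\overline{\bigcup_{x\in M}\mathfrak n_x^\perp}\subset A^*,\qquad S\Sigma=\Sigma\cap S^*A .$$
The group $\overline{N_x}$ is the sum of $\mathfrak n_x$ and a discrete subgroup of a complementary subspace. Hence $N_x\cap\mathfrak n_x$ is dense in $\mathfrak n_x$, and
$$\Sigma=\overline{\{(x,\xi):\ \xi(N_x)\text{ is discrete in }\mathbb R\}}.\tag{2}$$

**Theorem A (the calculus).** Every Lie algebroid has a canonical filtered \*-algebra $\Psi^\infty(A)=\bigcup_{m\in\mathbb Z}\Psi^m(A)$ with the following properties.

1. The principal symbol $\sigma_m$ identifies $\Psi^m(A)/\Psi^{m-1}(A)$ with the smooth $m$-homogeneous functions on $A^*\setminus0$ supported over compact subsets of $M$. It is multiplicative, and $\sigma_{m+m'-1}([P,P'])=-i\{\sigma_mP,\sigma_{m'}P'\}$.
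2. For each leaf $L$, the algebroid $A_L/\mathfrak n_L$ has a source-simply connected Lie groupoid $H_L$. The algebra acts on the source fibres $H_x$ by right-invariant families of properly supported classical pseudodifferential operators. Their principal symbols are the restrictions of $\sigma_m$ to $\mathfrak n^\perp$. The action is faithful if $\Sigma=A^*$.
3. If $A$ has a source-simply connected Lie groupoid $G$, then $\Psi^\infty(A)=\Psi^\infty(G)$.

Write $\mathcal A=\Psi^{-\infty}(A)$, and let $C_r^*(A)$ be its norm closure on $\bigoplus_xL^2(H_x)$. A *local representation* is a continuous \*-representation of convolution near the units of a local groupoid of $A$. The precise definition is in §3. Smooth kernels near the units map to $\mathcal A$, and we call a representation of $\mathcal A$ *continuous* if it is continuous on these kernels.

**Theorem B (universality).** Every local representation agrees near the units with a unique continuous \*-representation of $\mathcal A$. The supremum over these representations is a C\*-norm. The representations of the completion $C^*(A)$ are exactly the germs of local representations.

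Let $\mathcal S$ be the algebra of smooth, fibrewise Schwartz functions on $A^*$ supported over compact subsets of $M$. For $f\in\mathcal S$ and $0<t\le 1$, let $Q_tf$ be the usual semiclassical quantization, defined in (7) below.

**Theorem C (the symbol space).** Let $\mathcal C$ be $C^*(A)$, $C^*_r(A)$, or any C\*-completion of $\mathcal A$ between them.

1. $\Psi^0(A)$ acts by multipliers on $\mathcal C$, and its closure fits in an exact sequence
$$0\to\mathcal C\to\overline{\Psi^0}(A)\to C_0(S\Sigma)\to0 .$$
2. For $f,f'\in\mathcal S$, in the norm of $\mathcal C$,
$$\lim_{t\to0}\|Q_tf\|=\sup_\Sigma|f|,\qquad Q_tf\,Q_tf'=Q_t(ff')+O(t),$$
$$[Q_tf,Q_tf']=-it\,Q_t\{f,f'\}+O(t^2).$$
The same holds for the \*-preserving maps $f\mapsto\frac12(Q_tf+(Q_t\bar f)^*)$.

**Corollary D (sharp criterion).** If $\Sigma=A^*$, then the sequence (1) and the strict quantization theorem hold for $A$. If $\Sigma\ne A^*$, both fail in every local representation. Indeed, in any such representation $\|Q_tf\|\to0$ whenever $f|_\Sigma=0$, and every operator of order zero whose symbol vanishes on $S\Sigma$ is a norm limit of smoothing operators.

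So when $\Sigma\neq A^*$, no other definition of the C\*-algebra of a local groupoid can give the extension proposed in [LR], provided its product is convolution near the units and its norm is continuous there. The corollary does not concern quantizations unrelated to convolution. Non-Hermitian ones exist for all Poisson manifolds [Li].

The main idea is that each small monodromy element extends to a germ of a bisection that acts trivially in every local representation. Translating a wave packet by such bisections can reverse its sign without changing the operator it defines.

## 2. Preliminaries

The algebroid has rank $n\geq1$, anchor $\rho$, isotropy algebras $\mathfrak g_x$, and a fixed metric. The Poisson bracket satisfies $\{X,Y\}=[X,Y]$ and $\{X,\phi\}=\rho(X)\phi$ for sections $X,Y$ and functions $\phi$ on $M$.

We take $M$ without boundary. If $M$ has corners and $A$ comes from an almost differentiable local groupoid as in [NWX], then leaves and source fibres still have no boundary, and the proofs are unchanged.

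### 2.1. Monodromy

Let $\mathcal G(A)$ be the groupoid of $A$-paths modulo $A$-homotopy. We use these results of [CF].

- **(M1)** $N_x$ is the group of central $v\in\mathfrak g_x$ whose constant path is $A$-homotopic to zero. Along a leaf $L$, these groups are preserved by parallel transport for the adjoint action of $A_L$.
- **(M2)** Let $G(\mathfrak g_x)$ be the simply connected group of $\mathfrak g_x$. There is an exact sequence
$$\pi_2(L,x)\to G(\mathfrak g_x)\to\mathcal G(A)^x_x\to\pi_1(L,x),$$
natural for morphisms of transitive algebroids over $L$. The image $\tilde N_x$ of the first map is central, and meets the identity component of the centre in $\exp N_x$.
- **(M3)** $A$ is integrable if and only if the $N_x$ are locally uniformly discrete. In that case $\mathcal G(A)$ is its source-simply connected Lie groupoid. For transitive algebroids, discreteness suffices.

**Lemma 1.** The spaces $\mathfrak n_x$, $x\in L$, form an ideal $\mathfrak n_L\subset A_L$, and $H_L=\mathcal G(A_L/\mathfrak n_L)$ is a Lie groupoid. The kernel of $\mathcal G(A)_x^x\to H_L$ consists of the classes of the constant paths $v\in\mathfrak n_x$.

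*Proof.* By (M1), $\mathfrak n_L$ is a parallel subbundle for the adjoint action, hence an ideal. The exponential identifies the centre of $\mathfrak g_x$ with the identity component of the centre of $G(\mathfrak g_x)$. So $\exp\mathfrak n_x$ is the identity component of the closure of $\tilde N_x$. The image of $\tilde N_x$ in
$$G(\mathfrak g_x/\mathfrak n_x)=G(\mathfrak g_x)/\exp\mathfrak n_x$$
is therefore discrete. By naturality this image is the monodromy of the quotient algebroid, and (M3) applies.

An element of the kernel has trivial image in $\pi_1(L,x)$, so it lifts to $G(\mathfrak g_x)$. By (M2) for the quotient, the lift lies in $\tilde N_x\exp\mathfrak n_x$. The converse inclusion is clear. ∎

### 2.2. The local groupoid

Every algebroid has a local Lie groupoid $\mathcal L$, and algebroid morphisms integrate uniquely to germs of local groupoid morphisms [CF, CMS]. Write $s,r$ for source and range, and $\mathcal L_x=s^{-1}(x)$. A tubular neighbourhood identifies $\mathcal L$ near $M$ with $A$ near the zero section. We choose it so that $s$ becomes the projection and the fibre derivative along $M$ is the identity. Arrows are written $g=(x,v)$.

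Fix an open ball bundle $B=\{|v|<\epsilon(x)\}$. We take it so small that products of at most twenty arrows of $B\cup B^{-1}$ are defined and associative, and lie in a larger ball bundle on which the local identities under discussion hold. No computation below multiplies more arrows inside $\mathcal L$. Let $V=V^{-1}$ be an open neighbourhood of $M$ with $VV\subset B$. We shrink $B$ and $V$ when necessary.

The right logarithmic derivative of $\tau\mapsto\tau g$, $0\le\tau\le1$, is an $A$-path. Let $\varepsilon(g)\in\mathcal G(A)$ be its class. Homotopies in source fibres give $A$-homotopies, and balls are simply connected. Hence
$$\varepsilon(gh)=\varepsilon(g)\varepsilon(h).$$
For small $v\in\mathfrak g_x$, let $\exp v=v+O(|v|^2)$ be the exponential in the local isotropy group. The error is uniform over compact subsets of $M$. For the same reason as above, $\varepsilon(\exp v)$ is the class of the constant path $v$.

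Let $q(g)\in H_L$ be the image of $\varepsilon(g)$. Over each leaf, $q$ is a smooth local morphism integrating $A_L\to A_L/\mathfrak n_L$. It is therefore a submersion on source fibres.

### 2.3. Kernels

The metric gives right-invariant densities $\mu$ on the source fibres. Put
$$\check k(g)=k(g^{-1}),\qquad k^*=\overline{\check k},\qquad (k*l)(g)=\int_{\mathcal L_{s(g)}}k(gh^{-1})\,l(h)\,d\mu(h).$$
A *kernel* is a compactly supported distribution transversal to $r$ and $s$ [LMV]. Convolution of kernels is associative and involutive, and the product of a kernel with a smooth kernel is smooth. The proofs involve only products of the supports, so they apply in $\mathcal L$. Besides smooth kernels we use two kinds.

**Pseudodifferential kernels.** $\Psi^m(V)$ is the space of classical distributions of order $m$ conormal to $M$, with compact support in $V$. We have $\Psi^m(V)*\Psi^{m'}(V)\subset\Psi^{m+m'}(B)$. The spaces
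$$\mathfrak S^m=\Psi^m(V)/C_c^\infty(V)$$
do not depend on $V$. They form a filtered \*-algebra with the symbol properties in Theorem A(1). This is the local symbolic calculus of [NWX, §§2, 3, 5].

**Weighted bisections.** A local bisection is a section $b:O\to\mathcal L$ of $s$ such that $\bar b=r\circ b$ is an open embedding. Every small arrow lies on one. Let
$$C_b(h)=b(rh)\,h\,b(sh)^{-1},$$
and let $J_b(y)$ be the absolute determinant of the induced map $A_y\to A_{\bar b(y)}$. For $\phi\in C_c^\infty(O)$, the kernel $\beta=\delta_b\phi$ is defined by
$$(\beta*k)(b(rh)h)=(J_b^{-1/2}\phi)(rh)\,k(h).$$
For the unit bisection we write simply $\phi$. Then
$$(\delta_b\phi)^**\delta_b\phi'=\bar\phi\phi',\qquad \delta_b\phi*\delta_{b'}\phi'=\delta_{bb'}\,(\phi\circ\bar b')\phi' .\tag{3}$$

**Lemma 2.** Let $W$ be a neighbourhood of $M$. Every smooth kernel, or weighted bisection, $u$ supported in $B$ is a finite sum of terms
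$$\beta_p*(\cdots*(\beta_1*u')).$$
Here the $\beta_i$ are weighted bisections, $u'$ is of the same kind as $u$, all factors are supported in $W$, and all partial products are supported in $B$. For smooth $u$ supported in a fixed compact set, the $\beta_i$ can be fixed, with $u'$ depending linearly and continuously on $u$.

*Proof.* For $g\in B$ put $g_i=(i/p)g$. For large $p$, choose bisections $b_i$ in $W$ through $g_ig_{i-1}^{-1}$. Let $\beta_i=\delta_{b_i}\phi_i$ with $\phi_i=1$ near $r(g_{i-1})$. If $u$ is supported close enough to $g_i$, then $u=\beta_i*(\beta_i^**u)$, and $\beta_i^**u$ is supported near $g_{i-1}$. Iterate, and use a partition of unity. ∎

## 3. Local representations

**Definition.** A *local representation* on a Hilbert space $E$ is a linear map $\pi:C_c^\infty(W)\to\mathcal B(E)$, where $W$ is an open neighbourhood of $M$ in $\mathcal L$, such that:

- $\pi$ is continuous for the test function topology and the operator norm;
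- $\pi(k^*)=\pi(k)^*$ and $\pi(k*l)=\pi(k)\pi(l)$ for all $k,l$ supported in some smaller neighbourhood of $M$.

For each small $k$, mollifiers $e_j$ supported arbitrarily close to $M$ satisfy $e_j*k\to k$ in $C_c^\infty$. So the closed span $E_0$ of the ranges of these $\pi(k)$ does not change when the neighbourhood shrinks. The operators vanish on $E_0^\perp$, and we may assume $E=E_0$.

For a small kernel $u$, define $\pi(u)$ on the span of the ranges of the $\pi(k)$, $k\in C_c^\infty(B)$, by
$$\pi(u)\pi(k)\zeta=\pi(u*k)\zeta.$$
If $u,u'$ are small kernels or the identity, then
$$\pi(u'*l)^*\pi(u*k)=\pi(l)^*\pi(u'^**u*k).\tag{4}$$
This shows that $\pi(u)$ is well defined and has formal adjoint $\pi(u^*)$. It also shows that $\pi(u*u')=\pi(u)\pi(u')$ when both factors are bounded.

Let $\beta=\delta_b\phi$ and $c>\|\phi\|_\infty$. Then $c^2=\beta^**\beta+\phi'^2$ for a real function $\phi'\in c+C_c^\infty(M)$. By (4),
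$$\|\pi(\delta_b\phi)\|\le\|\phi\|_\infty .\tag{5}$$

**Lemma 3.** (a) For each compact $K\subset M$ there are $C,\epsilon>0$ with the following property. If $k$ is smooth, $\check k$ is supported in $\{x\in K,\ |v|\le\epsilon\}$, and $|\check k(x,v)|\le w(|v|)$, then
$$\|\pi(k)\|\le C\int_{\mathbb R^n}w(|v|)\,dv.$$
(b) For $k$ supported in a fixed compact subset of $B$, $\|\pi(k)\|\le C\|k\|_\infty$.

The constants depend on $\pi$ only through $B$.

*Proof.* (a) By a partition of unity, work over a relatively compact chart with an orthonormal frame. For small $v$, the constant section $b_v(x)=(x,v)$ is a bisection. A change of variables in the convolution integral gives
$$k^**l=\int(\delta_{b_v}\phi_v)*l\,dv,\qquad \phi_v(x)=c(x,v)\overline{\check k(x,v)},$$
where $c$ is smooth, positive and independent of $k$. The integral converges in $C_c^\infty$. Apply $\pi$ and (5).

(b) By a partition of unity, assume that $k$ is supported near one arrow. Write $k=\beta*(\beta^**k)$ using a bisection through that arrow, and apply (a) to $\beta^**k$. ∎

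Let $\mathcal A_\pi$ be the span of the operators
$$\pi(\beta_1)\cdots\pi(\beta_p)\pi(k),\qquad p\ge0,$$
where the weighted bisections $\beta_i$ and the smooth kernel $k$ are supported in $V$. Let $C_\pi^*$ be its norm closure.

**Lemma 4.** $\mathcal A_\pi$ is a \*-algebra. It contains $\pi(C_c^\infty(B))$ and does not change when $V$ shrinks. It is stable under left and right multiplication by every bounded $\pi(u)$ with $u$ supported in $V$.

*Proof.* Lemma 2 gives the inclusion and the independence of $V$. Since $\pi(k)\pi(u)=\pi(k*u)$ and $k*u\in C_c^\infty(B)$, we get $\mathcal A_\pi\pi(u)\subset\mathcal A_\pi$. Repeating this shows that $\mathcal A_\pi$ is closed under products and contains $\pi(k^*)\pi(\beta_p^*)\cdots\pi(\beta_1^*)$. So it is self-adjoint, and taking adjoints gives stability on the left. ∎

## 4. Proof of Theorem A

### 4.1. The regular representation

Give $H_x$ the right-invariant density $dy$ defined by the quotient metric on $A_L/\mathfrak n_L$. Set
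$$\Delta(g)=\big|\det(\operatorname{Ad}_g:\mathfrak n_{s(g)}\to\mathfrak n_{r(g)})\big|^{-1}.$$
This function is multiplicative, and smooth over each leaf. For a small kernel $u$ and $\psi\in C_c^\infty(H_x)$, put
$$(\lambda_x(u)\psi)(y)=\int_{\mathcal L_{r(y)}}\check u(g)\,\Delta(g)^{1/2}\,\psi(q(g)y)\,d\mu(g).\tag{6}$$
This is again in $C_c^\infty(H_x)$. Multiplicativity of $q$ and $\Delta$ gives $\lambda_x(u*u')=\lambda_x(u)\lambda_x(u')$. The family $(\lambda_x(u))_x$ is right-invariant.

The involution $(g,y)\mapsto(g^{-1},q(g)y)$ has Jacobian $\Delta(g)$ with respect to $d\mu\,dy$. To see this, use the submersion $(g,y)\mapsto(y,y')=(y,q(g)y)$. The density $d\mu\,dy$ is $dy\,dy'$ times the density on its fibres obtained from $\mathfrak n_{r(g)}$ by right translation. The involution exchanges $y$ and $y'$, and replaces that fibre density by the one obtained from $\mathfrak n_{s(g)}$ by left translation.

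It follows that $\lambda_x(u^*)$ is the formal adjoint of $\lambda_x(u)$. For smooth $k$, Cauchy–Schwarz then gives
$$\|\lambda_x(k)\|^2\le\sup_z\int_{\mathcal L_z}|k|\,d\mu\;\cdot\;\sup_z\int_{\mathcal L_z}|\check k|\,d\mu.$$
So $\lambda=\bigoplus_x\lambda_x$ is a local representation.

Since $q$ is a submersion on source fibres, $\lambda_x(k)$ is properly supported and smoothing. Each $\lambda_x(\beta)$ is a weighted composition with a local diffeomorphism. Hence all elements of $\mathcal A_\lambda$ are properly supported and smoothing on each $H_x$.

Now let $P\in\Psi^m(V)$. Locally in $y$, choose coordinates $(v',v'')$ near the unit of $\mathcal L_{r(y)}$, depending smoothly on $y$, in which $q(g)y=y+v'$. Up to a smooth term, $\check P\Delta^{1/2}d\mu$ is the inverse Fourier transform of a classical symbol $a(y,\xi',\xi'')$ with leading term $\sigma_m(P)$. Integrating out $v''$ in (6) leaves the symbol $a(y,\xi',0)$. So $\lambda_x(P)$ is a properly supported classical operator of order $m$. Its principal symbol is the restriction of $\sigma_m(P)$ to $T_y^*H_x=\mathfrak n_{r(y)}^\perp$.

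### 4.2. The algebra

Put $\mathcal A=\mathcal A_\lambda$. The proof of Lemma 4, read on test functions, shows that $\mathcal A$ is stable under multiplication by $\lambda(P)$ for $P$ of any order. Define
$$\Psi^m(A)=\{([P],\ \lambda(P)+a):\ P\in\Psi^m(V),\ a\in\mathcal A\}\subset\mathfrak S^m\times\prod_x\operatorname{End}C_c^\infty(H_x).$$
We have $\Psi^m(B)=\Psi^m(V)+C_c^\infty(B)$ and $\lambda(C_c^\infty(B))\subset\mathcal A$. So these spaces form a filtered \*-algebra independent of $V$, with
$$\Psi^{-\infty}(A)=0\times\mathcal A,\qquad\Psi^m(A)/\Psi^{-\infty}(A)=\mathfrak S^m.$$
This proves (1). The construction is canonical, because the germs of $\mathcal L$ and $q$ are determined by $A$, and the metric serves only to trivialize half-density bundles.

The second projection is the action in (2). Suppose $\Sigma=A^*$ and $\lambda(P)+a=0$. If $[P]\ne0$, its leading nonzero symbol vanishes on every $\mathfrak n_x^\perp\setminus0$, hence everywhere. This is a contradiction, so the action is faithful.

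For (3), take $\mathcal L\subset G$. Then $\mathfrak n=0$, $q$ is the inclusion, and $\lambda$ is the regular representation. Every arrow of $G$ is a product of arrows in $V$, so the argument of Lemma 2 gives $\mathcal A=C_c^\infty(G)$. If $G$ is not Hausdorff, this means, as usual, the span of test functions on Hausdorff charts. Thus
$$\Psi^m(A)=\Psi^m(V)+C_c^\infty(G)=\Psi^m(G)$$
by [NWX, §5]. ∎

## 5. Homotopy invariance and universality

### 5.1. Germs of bisections

Fix a local representation $\pi$. For open $O\subset M$, let $E(O)$ be the closed span of $\pi(C_c^\infty(O))E$. By (3), a small bisection $b$ with domain $O$ defines a unitary
$$U(b):E(O)\to E(\bar bO),\qquad U(b)\pi(\phi)\zeta=\pi(\delta_b\phi)\zeta.$$
These unitaries are compatible with restriction, and $U(bb')=U(b)U(b')$ on the domain of $bb'$.

For a germ of a bisection at $x$, let $[b]$ be the pair consisting of the germ of $C_b$ at $1_x$ and the germ of $U(b)$ at $x$. Two unitaries have the same germ if they agree on $E(O')$ for some neighbourhood $O'$ of $x$. Under composition these pairs generate a groupoid $\Gamma$ over $M$, and $[bb']=[b][b']$.

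Let $w$ be a composable word of germs through arrows of $B$, possibly empty. Write $[w]\in\Gamma$ for the product of their classes, and $\varepsilon(w)\in\mathcal G(A)$ for the product of the classes of those arrows.

**Lemma 5.** If $\varepsilon(w)=\varepsilon(g)$ with $g\in B$, then $[w]=[c]$ for some germ $c$ through $g$.

In particular, for small $v\in N_x$ there is a bisection $c$, defined on a neighbourhood $O$ of $x$, such that
$$c(x)=\exp v,\qquad\bar c=\mathrm{id},\qquad J_c=1,\qquad\pi(\delta_c\phi)=\pi(\phi)\quad\text{for }\phi\in C_c^\infty(O).$$

*Proof.* The classes of germs through units form a normal bundle of subgroups $\Gamma_0\subset\Gamma$. Modulo $\Gamma_0$, the class $[b]$ depends only on the arrow $b(x)$. This gives a map $\kappa:B\to\Gamma/\Gamma_0$ with $\kappa(gh)=\kappa(g)\kappa(h)$ whenever $g,h,gh\in B$.

We show that $\kappa$ factors through $\varepsilon$. This is the subdivision argument that relates monodromy to associativity, as in [FM]. A smooth $A$-path integrates to a local morphism $\Phi$ from a neighbourhood of the diagonal in $[0,1]\times[0,1]$ to $\mathcal L$. Assign to the path the product
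$$\kappa(\Phi(\tau_p,\tau_{p-1}))\cdots\kappa(\Phi(\tau_1,\tau_0))$$
for a sufficiently fine partition. Refinement does not change it.

An $A$-homotopy is an algebroid morphism $T[0,1]^2\to A$, so it also integrates near the diagonal. Each square of a fine grid then gives a commuting square in $\Gamma/\Gamma_0$. The two sides at the endpoints of the paths give identities. So the product is homotopy invariant, and defines a homomorphism $\tilde\kappa:\mathcal G(A)\to\Gamma/\Gamma_0$. On the radial path to $g$ the product telescopes, so $\tilde\kappa\circ\varepsilon=\kappa$.

Choose any germ $c_0$ through $g$. Then $[w]=[c_0][c_1]$ with $c_1$ through a unit, and we take $c=c_0c_1$. For the last assertion, use the empty word and $g=\exp v$, which gives $[c]=1$. ∎

### 5.2. Proof of Theorem B

**Uniqueness and the norm.** Let $\tilde\pi$ be a continuous \*-representation of $\mathcal A$, which we may assume nondegenerate. Then $\pi=\tilde\pi\circ\lambda$ is a local representation. As in (5), multiplication by $\lambda(\beta)$ induces a bounded operator on the representation space. On $E_0$ this operator is $\pi(\beta)$. Hence
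$$\tilde\pi\big(\lambda(\beta_1)\cdots\lambda(\beta_p)\lambda(k)\big)=\pi(\beta_1)\cdots\pi(\beta_p)\pi(k).\tag{$*$}$$
This proves uniqueness. All the maps $\tilde\pi\circ\lambda$ are local representations on one fixed neighbourhood. So (5) and Lemma 3 bound $(*)$ independently of $\tilde\pi$. The supremum norm is therefore finite, and it is continuous on smooth kernels.

**Existence.** Given $\pi$, we must show that $(*)$ is well defined. Replace $\pi$ by $\pi\oplus\lambda$. The claim is then that the surjective \*-homomorphism $\mathcal A_\pi\to\mathcal A$, given by restriction to the summand $\lambda$, is injective. Continuity of the resulting representation follows from Lemma 2.

Moving the weights to the right, write an element of $\mathcal A_\pi$ as a finite sum $\sum_iU(w_i)\pi(k_i)$. Here $w_i$ is a word of bisections in $V$, and $U(w_i)$ is the product of their unitaries. The kernel $k_i$ lies in $C_c^\infty(X_i)$, where $X_i$ is open and relatively compact in $V\cap r^{-1}(\operatorname{dom}w_i)$. Put $X=\bigsqcup_iX_i$, and define
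$$\Pi(l)=\sum_iU(w_i)\pi(l_i)\quad\text{for }l\in C_c^\infty(X),\qquad\mathcal N=\ker\Pi.$$
Assume that the $\lambda$-component of $\Pi(k)$ vanishes. We must prove that $k\in\mathcal N$.

*Step 1: reduction to one fibre.* By Lemma 3(b), $\Pi$ is continuous for the supremum norm. Also $\Pi(l\cdot s^*\phi)=\Pi(l)\pi(\phi)$. So $\mathcal N$ is a $C_c^\infty(M)$-submodule, closed in $C_c^\infty(X)$ for that norm.

Let $X_x$ be the part of $X$ with source $x$. If $l\in\mathcal N$ satisfies $|k-l|<\eta$ on $X_x$, the same holds on nearby fibres, because the supports are compact. Such approximations can be patched by a partition of unity on $M$. By the Hahn–Banach theorem, it therefore suffices to prove that $\nu(k)=0$ for every $x$ and every complex Radon measure $\nu$ on $X_x$ that annihilates $\mathcal N$.

*Step 2: changes of chart.* Define $e:X\to\mathcal G(A)$ by $e(i,g)=\varepsilon(w_i)\varepsilon(g)$, using the germ of $w_i$ at $r(g)$. Its image in $H_L$ gives a submersion $\bar e:X_x\to H_x$.

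Suppose $e(i,g)=e(i',g')$. Lemma 5 gives a germ $c$ through $g'g^{-1}$ with $[w_i]=[w_{i'}][c]$. For $l$ supported close to $(i,g)$, regard $l'=\delta_c*l$ as a function on $X_{i'}$. It is supported close to $(i',g')$, and $l-l'\in\mathcal N$.

*Step 3: translation invariance.* Apply Step 2 with $i'=i$ and $g'=g\exp v$, where $v\in N_x$ is small. Then $[c]=1$, so $C_c=\mathrm{id}$ and $J_c=1$ as germs. For $h=h'g$ close to $g$ in $\mathcal L_x$, we get
$$c(rh)h=h'c(rg)g=h\exp v.$$
So $\nu$ is locally invariant under right translation by $\exp v$, wherever this translation stays in the chart. By density and continuity, the same holds for small $v\in\mathfrak n_x$.

Cover $X_x$ by boxes $D\cong D'\times D''$, with $D'\subset H_x$ open and $D''$ a ball in $\mathfrak n_x$. Choose them so that $\bar e$ is the first projection and right translation is translation in $D''$. On each box, $\nu$ is the product of a measure on $D'$ with Lebesgue measure.

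Let $(Il)(y)$ be the Schwartz kernel of the $\lambda_x$-component of $\Pi(l)$, evaluated at $(y,1_x)$. By (6), it is the integral of $l$ over $\bar e^{-1}(y)$ against a smooth positive fibre density. This fibre measure annihilates $\mathcal N$, so it too is translation invariant. Thus there is a Radon measure $\nu_D$ on $D'$ with
$$\nu(l)=\nu_D(Il)\quad\text{whenever }l|_{X_x}\text{ is supported in }D.$$

*Step 4: gluing.* Let $z_1\in D_1$ and $z_2\in D_2$ lie over the same $y\in H_x$. By Lemma 1, $e(z_2)^{-1}e(z_1)$ is the class of some $v\in\mathfrak n_x$. Subtracting an element of $N_x\cap\mathfrak n_x$, we may take $v$ arbitrarily small. Replace $z_2$ by $z_2\exp v\in D_2$, so that $e(z_1)=e(z_2)$.

For $l,l'$ as in Step 2, we have $Il=Il'$ and $\nu(l)=\nu(l')$. As $l$ varies, $Il$ runs through all test functions supported near $y$. So $\nu_{D_1}=\nu_{D_2}$ near $y$. The $\nu_D$ therefore glue to a measure $\bar\nu$ on $\bar e(X_x)$ with $\nu=\bar\nu\circ I$. Since $Ik=0$, we get $\nu(k)=0$. ∎

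## 6. The symbol space

Write $f\in\mathcal S$ as $f(x,\xi)=\int e^{i\xi(v)}F(x,v)\,dv$. Fix a cutoff $\chi$ equal to $1$ near $M$, whose support lies in $V$ and is compact over compact subsets of $M$. Define
$$(Q_tf)^\vee(x,v)=\chi(x,v)\,t^{-n}F(x,v/t).\tag{7}$$
Fix any local representation $\pi$, and abbreviate $\pi(Q_tf)$ to $\pi_tf$. By Lemma 3, $\|\pi_tf\|$ is bounded uniformly for $t\in(0,1]$ and $f$ in a bounded subset of $\mathcal S$. Changing $\chi$ changes $\pi_tf$ by $O(t^\infty)$.

### 6.1. Expansions

The next lemma is the usual tangent groupoid computation (compare [LR]), with norms controlled by Lemma 3.

**Lemma 6.** In operator norm,
$$\pi_tf\,\pi_tf'=\pi_t(ff')+O(t),\qquad[\pi_tf,\pi_tf']=-it\,\pi_t\{f,f'\}+O(t^2).$$
Moreover $(\pi_tf)^*=\pi_t\bar f+t\,\pi_tf_1+O(t^2)$ for some $f_1\in\mathcal S$.

*Proof.* Using a partition of unity and shrinking the support of $\chi$, work in a chart with orthonormal frame $(e_a)$. For $g=(x,v)$ and $h=(x,w)$, Hadamard's lemma gives
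$$gh^{-1}=\big(r(x,w),\ T(x,v,w)(v-w)\big),$$
where $T$ is a smooth matrix with $T(x,v,0)=1$. We may assume $\|T-1\|\le\frac12$. The density $\mu$ is $\det T(x,w,w)\,dw$.

Since $(k*l)^\vee=\check l*\check k$, the function $t^n(Q_tf*Q_tf')^\vee(x,tv)$ equals
$$\int\tilde\chi(x,tv,tw)\,F(x,w)\,F'\big(r(x,tw),\,T(x,tv,tw)(v-w)\big)\det T(x,tw,tw)\,dw,$$
where $\tilde\chi$ is the product of the two cutoffs. Every $t$-derivative of the integrand is
$$O\big((1+|w|)^{-N}(1+|v-w|)^{-N}\big)$$
for all $N$, uniformly in $t\in[0,1]$. Taylor's formula and Lemma 3(a) give
$$\pi_tf\,\pi_tf'=\pi_t\big(ff'+t\,c_1(f,f')\big)+O(t^2).$$

To compute $c_1$, write $Tu=u+\Theta(u,w)+\cdots$ with $\Theta$ bilinear. The $t$-derivative of the integrand at $0$ is
$$F(x,w)\big[\rho(w)F'(x,u)+\operatorname{div}_u\big(\Theta(u,w)F'(x,u)\big)\big]_{u=v-w}.$$
Taking Fourier transforms, with $\partial_a=\partial/\partial\xi_a$, we obtain
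$$c_1(f,f')=-i\Big(\sum_a\partial_af\;\rho(e_a)f'-\sum_{a,b}\xi(\Theta(e_b,e_a))\,\partial_af\,\partial_bf'\Big).$$
The right-invariant field of $e_b$ is $T(x,w,w)^{-1}e_b$. Hence $[e_a,e_b]=\Theta(e_a,e_b)-\Theta(e_b,e_a)$, and so $c_1(f,f')-c_1(f',f)=-i\{f,f'\}$.

For the adjoint, apply Taylor's formula in the same way to $\overline{F(r(x,tv),-T(x,0,tv)v)}$, multiplied by its cutoff. ∎

### 6.2. The classical limit

**Proposition 7.** We have $\limsup_{t\to0}\|\pi_tf\|\le\sup_\Sigma|f|$. If $\pi$ contains $\lambda$, the limit exists and equals $\sup_\Sigma|f|$.

*Proof.* By Lemma 6, $p(f)=\limsup_{t\to 0}\|\pi_tf\|$ is a C\*-seminorm on $\mathcal S$. For $c>\|f\|_\infty$ we have $\sqrt{c^2-|f|^2}\in c+\mathcal S$, so $p(f)\le\|f\|_\infty$. Hence $p(f)=\sup_Z|f|$ for a closed set $Z\subset A^*$. This set is an analogue of Howe's wave front set of a group representation [Ho].

*Upper bound.* Let $(x_0,\xi_0)\notin\Sigma$. We show that $(x_0,\xi_0)\notin Z$.

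Use an orthonormal frame to regard $\xi_0$ as a constant covector. On a compact neighbourhood $K$ of $x_0$, the quantity
$$\|\xi_0|_{\mathfrak n_x}\|=\operatorname{dist}(\xi_0,\mathfrak n_x^\perp)$$
has a positive lower bound. So there is $R>0$ such that each $x\in K$ admits a vector
$$u_x\in\mathfrak n_x,\qquad|u_x|\le R,\qquad e^{i\xi_0(u_x)}=-1.$$
No regularity of $x\mapsto u_x$ is needed.

Choose a smooth $\phi$ supported in $K$ with $0\le\phi\le1$ and $\phi(x_0)=1$. Choose a smooth $\psi$ supported in the unit ball of $\mathbb R^n$ with $\int\psi=1$. For $0<\delta<1/(R+1)$, put
$$F(x,v)=\phi(x)\,e^{-i\xi_0(v)}\,\delta^n\psi(\delta v).$$
Then $f(x_0,\xi_0)=1$. For all $x\in K$ and all $y,v$,
$$|F(y,v)+F(y,v+u_x)|\le R\,\|\nabla\psi\|_\infty\,\delta^{n+1}.\tag{8}$$

Fix a small $t$. Since $tu_x\in\overline{N_x}$, there is $v_x\in N_x$ with $|v_x-tu_x|<t^2$. Let $c_x$ be the bisection through $\exp v_x$ given by Lemma 5. Shrink its domain $O_x$ so that
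$$|c_x(y)-tu_x|\le Ct^2\qquad(y\in O_x),$$
with $C$ independent of $x$ and $t$. Choose finitely many $x_i$ and nonnegative $\phi_i\in C_c^\infty(O_{x_i})$ with $\sum\phi_i=1$ on $K$. Put
$$k=Q_tf,\qquad k'=k+\sum_i(\delta_{c_{x_i}}\phi_i)*k.$$
By Lemma 5, $\pi(k')=2\pi(k)$. On the other hand, since $\bar c_{x_i}=\mathrm{id}$ and $J_{c_{x_i}}=1$,
$$\check k'(g)=\sum_i\phi_i(sg)\big[\check k(g)+\check k(g\,c_{x_i}(sg))\big].$$

Write $g=(y,tv)$. For small $t$ this expression vanishes unless $|v|\le2/\delta$. In that range,
$$g\,c_{x_i}(y)=\big(y,\ t(v+u_{x_i})+O_\delta(t^2)\big).$$
By (8),
$$t^n|\check k'(y,tv)|\le R\,\|\nabla\psi\|_\infty\,\delta^{n+1}+O_\delta(t).$$
The partition of unity depends on $t$, but no derivative of it enters this bound. Lemma 3(a) gives
$$2\|\pi_tf\|\le C'\delta+O_\delta(t),$$
with $C'$ independent of $\delta$. For small $\delta$ we get $p(f)<1=f(x_0,\xi_0)$. So $(x_0,\xi_0)\notin Z$, and $Z\subset\Sigma$.

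*Lower bound.* Let $\xi\in\mathfrak n_x^\perp=T^*_{1_x}H_x$. Choose a smooth real function $S$ on $H_x$ with $dS(1_x)=\xi$. Choose $\psi\in C_c^\infty(H_x)$ of $L^2$-norm one, and put $\psi_t=e^{iS/t}\psi$. Substitute $g=(r(y),tv)$ in (6). Dominated convergence gives, for each $y$,
$$e^{-iS(y)/t}\big(\lambda_x(Q_tf)\psi_t\big)(y)\longrightarrow f(dS(y))\,\psi(y).$$
By Fatou's lemma, $\liminf\|\lambda_x(Q_tf)\|\ge\|f(dS)\psi\|$. Concentrating $\psi$ at $1_x$ gives the lower bound $|f(\xi)|$. Such $\xi$ are dense in $\Sigma$. ∎

### 6.3. Operators of order zero

**Proposition 8.** For $P\in\Psi^0(V)$, the operator $\pi(P)$ is bounded, and
$$\operatorname{dist}(\pi(P),C_\pi^*)\le\sup_{S\Sigma}|\sigma_0P|.$$
Equality holds if $\pi$ contains $\lambda$.

*Proof.* We use a dyadic version of the decomposition in [DS1]. A dyadic partition of the full symbol writes any $P\in\Psi^m(B)$, modulo $C_c^\infty(B)$, as
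$$\sum_{j\ge0}2^{jm}Q_{2^{-j}}f_j,$$
with $(f_j)$ bounded in $\mathcal S$. After convolution with a smooth kernel, the series converges in $C_c^\infty$. If $m<0$, its image under $\pi$ converges in norm. So operators of negative order belong to $C_\pi^*$.

For order zero we use Hörmander's square root argument. Let $c>\sup|\sigma_0P|$, and choose $P_1\in c+\Psi^0(V)$ with symbol $\sqrt{c^2-|\sigma_0P|^2}$. Then
$$P^**P+P_1^**P_1-c^2\in\Psi^{-1}(B).$$
By (4), $\pi(P)$ is bounded. By Lemma 4 it is a multiplier of $C_\pi^*$, and its norm modulo $C_\pi^*$ is at most $c$. So $\sigma_0P\mapsto\pi(P)+C_\pi^*$ extends to a \*-homomorphism on $C_0(S^*A)$. We must show that it kills every $a\in C_c^\infty(S^*A\setminus S\Sigma)$.

Choose $\theta\in C_c^\infty(0,\infty)$ with $\sum_{j\in\mathbb Z}\theta(2^{-j}\,\cdot)=1$, and put $f(\xi)=a(\xi/|\xi|)\theta(|\xi|)$. Since $\Sigma$ is a closed cone, there is $f'\in C_c^\infty(A^*\setminus\Sigma)$ with $f'f=f$. Lemma 6 gives
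$$\|\pi_tf\|\le\|\pi_tf'\|\,\|\pi_tf\|+O(t).$$
By Proposition 7, $\|\pi_tf'\|\to0$. Hence $\|\pi_tf\|=O(t)$. The kernel $P=\sum_{j\ge0}Q_{2^{-j}}f$ has order zero and principal symbol $a$, and the series for $\pi(P)$ converges in $C_\pi^*$. This proves the inequality.

For equality, take $\psi_t$ as in the previous proof, with $dS\ne0$ on $\operatorname{supp}\psi$. Properly supported smoothing operators send $\psi_t$ to $0$ in $L^2$ as $t\to0$. Hence so does every element of $C_\pi^*$. By §4.1 and the usual characterization of principal symbols,
$$\|\lambda_x(P)\psi_t\|\to\|\sigma_0P(dS)\,\psi\|.$$
Concentrate $\psi$ at $1_x$, and take the supremum over $x$ and $\xi\in\mathfrak n_x^\perp\setminus0$. ∎

### 6.4. Proof of Theorem C and Corollary D

Choose a faithful nondegenerate representation $\tilde\pi$ of $\mathcal C$ containing the regular one, and put $\pi=\tilde\pi\circ\lambda$. By $(*)$, $C_\pi^*\cong\mathcal C$, and $\pi(P)$ extends multiplication by $P$ on $\mathcal A$. Proposition 8 identifies $\overline{\Psi^0}(A)/\mathcal C$ isometrically with $C_0(S\Sigma)$. This proves (1).

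Lemma 6 and Proposition 7 prove (2). The symmetrized map equals $Q_t(f+tf_2)+O(t^2)$ for some $f_2\in\mathcal S$. Since commutators are $O(t)$, it satisfies the same estimates.

By these estimates, the sections $t\mapsto Q_tf$, together with $C_0((0,1],\mathcal C)$, generate a continuous field of C\*-algebras over $[0,1]$. Its fibres are $\mathcal C$ for $t>0$ and $C_0(\Sigma)$ at $t=0$. When $\Sigma=A^*$, the symmetrized maps give a strict quantization of $A^*$. The negative part of Corollary D consists of the upper bounds in Propositions 7 and 8, which hold for every local representation. ∎

## 7. Examples

**Transitive algebroids.** Here $\Sigma=\mathfrak n^\perp$ is a subbundle. So $\Sigma=A^*$ if and only if $A$ is integrable.

**Rank at most three.** If $\mathfrak g_x\ne0$, the leaf through $x$ has dimension at most two. Its second homotopy group is then cyclic, so $N_x$ is cyclic, hence discrete. Thus $\Sigma=A^*$. In particular, (1) and strict quantization hold for the cotangent algebroid of every Poisson manifold of dimension three, integrable or not.

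For the remaining examples, let $Y$ be simply connected. Let $\omega_\tau$, $\tau\in\mathbb R$, be a smooth family of closed $\mathbb R^d$-valued 2-forms on $Y$. Over $Y\times\mathbb R$, form the central extension $A=TY\oplus\mathbb R^d$ with curvature $\omega_\tau$. Its monodromy group $N_\tau$ is the group of spherical periods of $\omega_\tau$ [CF]. Taking $Y=(S^2)^p$ realizes $N_\tau=\sum_{j=1}^p\mathbb Z\gamma_j(\tau)$ for any smooth curves $\gamma_j$ in $\mathbb R^d$. Write $\eta$ for the variable dual to $\mathbb R^d$.

1. **Non-uniform monodromy.** For $N_\tau=\tau\mathbb Z$, the algebroid is not integrable, but $\Sigma=A^*$.

2. **Failure in rank four.** For $N_\tau=\mathbb Z+\sqrt2\,\mathbb Z$, as in the example of Almeida and Molino [AM], we get $\Sigma=\{\eta=0\}$. The same periods occur on $Y=\mathbb R^3\setminus\{\text{two points}\}$, with monopoles of charges $1$ and $\sqrt2$. That algebroid has rank four, so the rank bound above is sharp.

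3. **Full symbol space with no integrable leaf.** The group $N_\tau=\mathbb Z^2+\mathbb Z(\tau,\sqrt2)$ is never discrete. Let $\eta\in\mathbb Q^2$ with $\eta_1\ne0$. Then $\eta(N_\tau)$ is discrete whenever $\eta_1\tau+\eta_2\sqrt2\in\mathbb Q$, which holds for a dense set of $\tau$. By (2), $\Sigma=A^*$.

4. **A singular symbol space.** For $N_\tau=(\mathbb Z+\tau\mathbb Z)\times(\mathbb Z+(\tau+\sqrt2)\mathbb Z)$, each factor is discrete for a dense set of $\tau$, but the two are never discrete together. Hence $\Sigma=\{\eta_1\eta_2=0\}$.

## References

- [AM] R. Almeida, P. Molino, *Suites d'Atiyah et feuilletages transversalement complets*, C. R. Acad. Sci. Paris 300 (1985).
- [An] I. Androulidakis, *Coordinates for non-integrable Lie algebroids*, arXiv:2106.12002.
- [AA] I. Androulidakis, P. Antonini, *Integrable lifts for transitive Lie algebroids*, arXiv:1707.04855.
- [AMY] I. Androulidakis, O. Mohsen, R. Yuncken, *A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer–Nourrigat conjecture*, arXiv:2201.12060.
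- [AS] I. Androulidakis, G. Skandalis, *Pseudodifferential calculus on a singular foliation*, J. Noncommut. Geom. 5 (2011).
- [CMS] A. Cabrera, I. Mărcuț, M. A. Salazar, *On local integration of Lie brackets*, J. Reine Angew. Math. 760 (2020).
- [CF] M. Crainic, R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. 157 (2003).
- [DS1] C. Debord, G. Skandalis, *Adiabatic groupoid, crossed product by $\mathbb R_+^*$ and pseudodifferential calculus*, Adv. Math. 257 (2014).
- [DS2] C. Debord, G. Skandalis, *Lie groupoids, pseudodifferential calculus and index theory*, arXiv:1907.05258.
- [FM] R. L. Fernandes, D. Michiels, *Associativity and integrability*, Trans. Amer. Math. Soc. 373 (2020).
- [Ho] R. Howe, *Wave front sets of representations of Lie groups*, in Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, 1981.
- [LR] N. P. Landsman, B. Ramazan, *Quantization of Poisson algebras associated to Lie algebroids*, arXiv:math-ph/0001005.
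- [LMN] R. Lauter, B. Monthubert, V. Nistor, *Pseudodifferential analysis on continuous family groupoids*, Doc. Math. 5 (2000).
- [LMV] J.-M. Lescure, D. Manchon, S. Vassout, *About the convolution of distributions on groupoids*, J. Noncommut. Geom. 11 (2017).
- [Li] H. Li, *Strict quantizations of almost Poisson manifolds*, Comm. Math. Phys. 257 (2005).
- [MP] B. Monthubert, F. Pierrot, *Indice analytique et groupoïdes de Lie*, C. R. Acad. Sci. Paris 325 (1997).
- [NWX] V. Nistor, A. Weinstein, P. Xu, *Pseudodifferential operators on differential groupoids*, Pacific J. Math. 189 (1999), 117–152.
- [TZ] N. Tribouillard, M. Zambon, *Holonomy groupoids of singular subalgebroids in the non-integrable case*, arXiv:2611.18160.
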